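# Sign of Persistent Currents in Disordered Hubbard Rings with Spin-Orbit Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Aharonov-Bohm flux that minimizes the ground-state energy of an even number $N$ of electrons on a ring with arbitrary disorder, arbitrary spin-independent interaction and arbitrary spin-orbit interaction. It is zero if $(-1)^{N/2-1}\,\mathrm{tr}\,\mathcal S>0$ and half a flux quantum if this quantity is negative, where $\mathcal S$ is the spin rotation accumulated around the ring. At this flux the ground state is unique and the stiffness is strictly positive. The proof is rigorous for every ring size. In the strong spin-orbit limit the averaged current always has period half a flux quantum, which corrects a conclusion of Fujimoto and Kawakami. Within the Luttinger model, their interaction-induced paramagnetism survives a tunnel barrier, but in a strictly smaller region, whose boundary we obtain.

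## I. INTRODUCTION

A small ring that encloses an Aharonov-Bohm flux $\Phi$ carries an equilibrium current $I=-\partial E/\partial\Phi$ [1]. We measure flux so that the flux quantum is $2\pi$. The size of the current depends strongly on disorder and interaction, but in one dimension its sign obeys exact rules. For spinless fermions the sign is fixed by the parity of the particle number [2,3]. For an even number $N$ of electrons without spin-orbit (SO) interaction, the energy is lowest at

$$\Phi_N=(N/2-1)\pi \pmod{2\pi}.$$

Lieb and Nachtergaele proved this for half-filled Hubbard rings [4]. Nakano treated other fillings and showed that the ground state at $\Phi_N$ is unique [5]. Waintal *et al.* obtained the corresponding bound for general interactions at fixed numbers of up and down spins [3].

Meir *et al.* showed that SO interaction shifts the flux seen by the two spin directions by $\pm\delta$, and determined the effect on free electrons [6]. Fujimoto and Kawakami combined this with the Bethe ansatz to find the current of a long, clean Hubbard ring to leading order in the inverse length [7]. Their results are governed by $r=v_cK_\rho/v_s$, where $v_c$ and $v_s$ are the charge and spin velocities and $K_\rho$ is the Luttinger parameter. For even $N$ and strong SO interaction they found diamagnetism with period $\pi$ when $r\ge1$, and paramagnetism with period $2\pi$ when $r<1$. They left disorder as an open problem. A later extension to Rashba rings also concerns clean Luttinger liquids [8].

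We know of no exact sign rule that allows SO interaction, disorder and electron-electron interaction together. The arguments of Refs. [3,5] meet two obstacles. No flux removes the phases of both spin directions at once. Also, total spin is not conserved, so symmetry no longer places a ground state in the sector $S^z=0$.

Here we remove both obstacles and prove that, for even $N$,

$$E(\Phi,\delta)\ge E(\Phi_N,\delta)\quad\text{if }\cos\delta\ge0,\qquad E(\Phi,\delta)\ge E(\Phi_N+\pi,\delta)\quad\text{if }\cos\delta\le0 .$$

We determine all cases of equality and show that the optimal ground state is unique. We then return to the strong SO limit, correct the period found in Ref. [7], and derive the criterion that replaces $r<1$ when the ring contains a barrier.

Section II sets up a loop representation. Section III proves the sign rule and treats the strong SO limit and odd $N$. Section IV extends the rule to other interactions and to the continuum, and Sec. V summarizes. Equations (14)–(19) rest on the Luttinger-liquid description of a long ring. The other results need no such assumption.

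## II. LOOP REPRESENTATION OF THE DISORDERED RING

We take $N$ electrons on $L\ge3$ sites, with

$$H=-\sum_{j=1}^{L}t_j\,(T_j+T_j^\dagger)+V(n_1,\dots,n_L),\qquad T_j=e^{i\Phi/L}\sum_{\sigma,\sigma'}(S_j)_{\sigma\sigma'}\,c^\dagger_{j+1,\sigma}c_{j\sigma'} .\tag{1}$$

The amplitudes $t_j>0$ and the matrices $S_j\in SU(2)$ are arbitrary. The function $V$ is any real function of the occupation numbers $n_j\in\{0,1,2\}$. It may contain random site energies, on-site interactions of either sign, and long-range or many-body interactions.

Let $e^{\pm i\delta}$, with $0\le\delta\le\pi$, be the eigenvalues of $\mathcal S=S_L\cdots S_1$. Site-dependent rotations of spin and phase leave $V$ unchanged. As in Refs. [6,7], they bring the hopping to the form

$$T_j=\sum_\sigma c^\dagger_{j+1,\sigma}c_{j\sigma}\quad(j<L),\qquad T_L=\sum_{\sigma=\pm1}e^{i(\Phi+\sigma\delta)}c^\dagger_{1\sigma}c_{L\sigma}.\tag{2}$$

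In this frame $N_\uparrow$ and $N_\downarrow$ are conserved. We write $E(\Phi,\delta)$ for the lowest energy among all $N$-electron states. Replacing $(\Phi,\delta)$ by $(\Phi+\pi,\pi-\delta)$ only exchanges the two phase factors in (2), so

$$E(\Phi+\pi,\pi-\delta)=E(\Phi,\delta).\tag{3}$$

It is therefore enough to treat $0\le\delta\le\pi/2$. Until the end of Sec. III A we assume this, and we take $N$ even with $2\le N\le 2L-2$. We put $\theta=\Phi-\Phi_N$.

We use the occupation basis in which all up-spin creation operators stand to the left of all down-spin ones, each group in order of site. A hop across a bond $j<L$ then has matrix element $1$. A hop from $L$ to $1$ has matrix element $(-1)^{N_\sigma-1}e^{i(\Phi+\sigma\delta)}$. Since $N$ is even, the sign is the same for both spins.

Choose $\mu>\max V$ so large that $A=\mu-H$ is positive definite for all $\Phi$ and $\delta$. We expand $A^m$ and sort the terms by the motion of the charges alone.

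A *history* $\omega$ of length $|\omega|=m$ is a sequence of $m+1$ charge configurations $(n_1,\dots,n_L)$. Each step either leaves the configuration unchanged or moves one electron across one bond. Let $w(\omega)>0$ be the product of a factor $\mu-V$ for each step of the first kind and a factor $t_j$ for each hop. Let $W(\omega)$ be the number of hops from $L$ to $1$ minus the number from $1$ to $L$.

The spins can be summed with loops of the kind used by Aizenman and Lieb [9] and in loop algorithms [10]. Draw the history on the space-time cylinder, with a vertical line at each singly occupied site and a horizontal rung along the bond of each hop. A hop changes the parity of the occupation at both of its ends, so exactly one vertical line meets each end of a rung. The picture thus consists of disjoint simple curves. They are closed loops, or open strands that end at the initial or final time.

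An electron of spin $\sigma$ can hop in four ways. Listing the source site first, they are

$$(\sigma,0)\to(0,\sigma),\qquad(\uparrow\downarrow,-\sigma)\to(-\sigma,\uparrow\downarrow),\qquad(\uparrow\downarrow,0)\to(-\sigma,\sigma),\qquad(\sigma,-\sigma)\to(0,\uparrow\downarrow).$$

Orient a vertical line forward in time for spin up and backward for spin down. Orient a rung along the hop if $\sigma=\uparrow$ and against it otherwise. In each of the four cases, the two values of $\sigma$ give exactly the two consistent orientations of the curve through the rung. Spin assignments compatible with $\omega$ therefore correspond one to one to orientations of its curves.

One such assignment contributes

$$w(\omega)\,\big[(-1)^{N_\uparrow-1}e^{i\Phi}\big]^{W}\,e^{i\delta W_s},$$

where $W_s$ is the net number of times that the oriented curves cross the bond from $L$ to $1$. The initial and final basis states fix the orientations of the open strands, or admit none. The closed loops can be oriented freely.

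A simple closed curve on a cylinder has winding number $0$ or $\pm1$. Summing over its two orientations gives $2$ in the first case and $2\cos\delta$ in the second, as in the twisted six-vertex model [11]. If $\omega$ has $\ell_0$ contractible loops and $\ell_1$ winding loops, we define

$$p(\omega)=w(\omega)\,2^{\ell_0}(2\cos\delta)^{\ell_1}\ge0,\tag{4}$$

with $0^0=1$. For basis states $a,b$ in any sector $(N_\uparrow,N_\downarrow)$, the contribution of $\omega$ to a matrix element obeys

$$\big|\langle b|A^m|a\rangle_\omega\big|\le p(\omega).\tag{5}$$

Let $D$ be the configuration in which the sites $1,\dots,N/2$ are doubly occupied. It carries a single state $|D\rangle$, with $N_\uparrow=N/2$. A history from $D$ to $D$ has no open strands, so

$$\langle D|A^m|D\rangle_\omega=p(\omega)\,e^{i\theta W(\omega)}.\tag{6}$$

For such a history $W\equiv W_s\equiv\ell_1\pmod 2$.

## III. SIGN AND PERIOD OF PERSISTENT CURRENTS

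### A. Ground state for an even number of electrons

Equation (6) has no phases at $\theta=0$, but it concerns only the state $|D\rangle$. We first show that this state controls every sector. Call a history of positive length an *excursion* if it begins and ends at $D$ and does not visit $D$ in between.

*Closing a history.* Every history $\omega$ that never visits $D$ can be extended to an excursion $\hat\omega$, by at most $L^2$ hops at each end, without creating a winding loop.

To see this, take two singly occupied sites at the final time, joined by an interval of the ring with no singly occupied site inside. Append one hop on each successive bond of the interval. The hops $(1,0)\to(0,1)$ and $(1,2)\to(2,1)$ move the first strand end along it, and the last hop $(1,1)\to(0,2)$ joins the two ends. The reverse of a hop is a hop, so the same operation is available at the initial time.

We choose the interval as follows.

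- Suppose some strand has both ends on the boundary being closed. It cuts a disk out of the cylinder, bounded by the strand and an interval of that boundary. Any strand that ends inside this interval stays in the disk. For an innermost such strand the interval therefore contains no other end. Joining along it produces a contractible loop.
- If there is no such strand, join any two consecutive ends. They belong to different strands, so no loop is formed.

The number of ends on each boundary is even, so repeating the operation removes all of them. Do this first at the initial time and then at the final time. Only empty and doubly occupied sites remain at the two boundaries. Shift the pairs toward site $1$ until $D$ is reached, using moves $(2,0)\to(1,1)\to(0,2)$, each of which adds one contractible loop. The joining and the shifting each take at most $L^2/2$ hops at either end.

This proves the assertion, and it gives

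$$p(\hat\omega)\ge c\,p(\omega),\qquad c=\min(1,t_1,\dots,t_L)^{2L^2}.\tag{7}$$

*Bound on the states orthogonal to $|D\rangle$.* Fix $\delta$. Let $Q=1-|D\rangle\langle D|$, $B=QAQ$ and $|v\rangle=QA|D\rangle$. By (6), for small $z$,

$$F(z,\theta,\delta):=z\langle D|A|D\rangle+z^2\langle v|(1-zB)^{-1}|v\rangle=\sum_{\text{excursions}}z^{|\omega|}\,p(\omega)\cos[\theta W(\omega)].\tag{8}$$

We have used the fact that the Taylor coefficients of the left side are real. Let $f_k\ge0$ be the coefficient of $z^k$ at $\theta=0$, and let $R$ be the radius of convergence of $\sum_k f_kz^k$.

At most $2^L$ basis states share a charge configuration. For a given length $m$, at most $L^2$ histories have the same extension $\hat\omega$. Since $B\ge0$, Eqs. (5) and (7) give, at every flux,

$$\|B\|^m\le\mathrm{Tr}\,B^m\le2^L\sum_{\substack{|\omega|=m\\ \omega\text{ avoids }D}}p(\omega)\le\frac{2^LL^2}{c}\sum_{k=m}^{m+2L^2}f_k .$$

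The trace runs over all sectors. Taking $m$th roots and letting $m\to\infty$, we obtain

$$\|B\|\le1/R\qquad\text{for every }\Phi.\tag{9}$$

In particular, (8) holds for $0\le z<R$ at every flux.

*Two excursions.* Starting from $D$, move one electron from site $N/2$ along the ring to site $L$. Then move one electron from $N/2-1$ to $N/2$, one from $N/2-2$ to $N/2-1$, and so on down to site $1$. Finally move the electron at $L$ to $1$. This excursion $\omega_1$ has a single rung on the last bond, so $W=1$ and $\ell_1=1$.

The same sequence carried out with pairs gives an excursion $\omega_2$ with $W=2$ and $\ell_1=0$. Thus $p(\omega_2)>0$ always, and $p(\omega_1)>0$ when $\delta<\pi/2$.

*The secular equation.* At $\theta=0$ we have $|v\rangle\ne0$, because $p(\omega_2)>0$. The spectral decomposition of $B$ then gives

$$F(z,0,\delta)=z\langle D|A|D\rangle+z^2\sum_i\frac{\alpha_i}{1-z\beta_i},\qquad\alpha_i,\beta_i>0 .$$

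Hence $R=1/\max_i\beta_i$, and $F$ increases from $0$ to $\infty$ on $[0,R)$. There is a unique $z_0<R$ with $F(z_0,0,\delta)=1$.

By (9), the block $1-z_0B$ of $1-z_0A$ is positive definite at every flux. Its Schur complement is the number

$$1-F(z_0,\theta,\delta)=\sum_{\text{excursions}}z_0^{|\omega|}\,p(\omega)\,\big(1-\cos[\theta W(\omega)]\big)\ge0.\tag{10}$$

Therefore $1-z_0A\ge0$, which means $E(\Phi,\delta)\ge\mu-1/z_0$. Equality holds exactly when (10) vanishes. In that case the kernel of $1-z_0A$ is one-dimensional and is not orthogonal to $|D\rangle$.

For $\delta<\pi/2$, the excursion $\omega_1$ shows that (10) vanishes only at $\theta\equiv0\pmod{2\pi}$. For $\delta=\pi/2$ only even $W$ contribute, and $\omega_2$ shows that the zeros are $\theta\equiv0\pmod\pi$.

Since $z_0\|B\|<1$, the series (8), summed by powers of $z$, converges uniformly in a complex neighborhood of $(z_0,0,\delta)$. It may therefore be differentiated term by term. In this neighborhood $E=\mu-1/z$, where $z(\theta,\delta)$ solves $F=1$. Let $\langle\cdot\rangle_{\rm ex}$ denote the average over excursions with probabilities $z_0^{|\omega|}p(\omega)$. Implicit differentiation at $\theta=0$ gives

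$$\frac{\partial^2E}{\partial\Phi^2}=\frac{\langle W^2\rangle_{\rm ex}}{z_0\langle|\omega|\rangle_{\rm ex}},\qquad\frac{\partial E}{\partial\delta}=\frac{\tan\delta\,\langle\ell_1\rangle_{\rm ex}}{z_0\langle|\omega|\rangle_{\rm ex}}.\tag{11}$$

At $\delta=\pi/2$ the second expression is read as its limit, in which only excursions with $\ell_1=1$ contribute to the numerator. The first expression is positive because of $\omega_2$. The second is positive for $0<\delta\le\pi/2$ because of $\omega_1$. We have proved the main result.

**Theorem.** *Let $N$ be even with $2\le N\le2L-2$, and let $0\le\delta\le\pi/2$. For all $t_j>0$ and all $V$ the following hold.*

*(a) $E(\Phi,\delta)\ge E(\Phi_N,\delta)$. Equality holds exactly when $\Phi\equiv\Phi_N$ modulo $2\pi$, or modulo $\pi$ if $\delta=\pi/2$.*

*(b) At $\Phi_N$ the ground state is nondegenerate among all $N$-electron states. It has $N_\uparrow=N_\downarrow$ in the frame (2), and $\partial^2E/\partial\Phi^2>0$.*

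*(c) $\partial E(\Phi_N,\delta)/\partial\delta>0$ for $0<\delta\le\pi/2$.*

*For $\pi/2\le\delta\le\pi$ the corresponding statements follow from (3), with optimal flux $\Phi_N+\pi$.*

Since $\mathrm{tr}\,\mathcal S=2\cos\delta$, zero flux is a global minimum of the energy if and only if

$$(-1)^{N/2-1}\,\mathrm{tr}\,\mathcal S\ge0,\tag{12}$$

and the ring is then strictly diamagnetic. Disorder and interaction do not move the point at which the optimal flux switches. Part (c) fixes the sign of the persistent spin current, which is proportional to $-\partial E/\partial\delta$, at the optimal flux.

### B. Sharpness of the diamagnetic range

When (12) fails, zero flux may still be a local minimum. In the clean ring with $N=4n+2$, for example, diamagnetism persists for $\delta<\pi(1+r)/2$ [7]. We now show that no range larger than (12) holds for all hopping amplitudes, whatever the interaction.

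Let $t_L=\lambda$ be small. At $\lambda=0$ we have an open chain, to which the Lieb-Mattis argument applies [12]. By the Perron-Frobenius theorem, the lowest state of each sector is unique and has positive amplitudes in our basis. It overlaps the corresponding state for $V=0$, so its total spin is $|S^z|$. The ground state is thus a single singlet for even $N$ and a single doublet for odd $N$.

Positivity of the amplitudes gives $\langle c^\dagger_{1\sigma}c_{L\sigma}\rangle=(-1)^{N_\sigma-1}g_\sigma$, with $g_\sigma>0$ whenever $0<N_\sigma<L$. For even $N$ we have $g_\uparrow=g_\downarrow=g$, and analytic perturbation theory yields

$$E=E_{\rm open}-4\lambda g\cos\delta\cos\theta+O(\lambda^2).\tag{13}$$

The error estimate also holds for the flux derivatives. For any $V$ and any $\delta$ that violates (12), the ring is therefore paramagnetic at zero flux once $\lambda$ is small enough.

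### C. Period in the strong SO limit

In the strong SO limit, $\mathcal S$ is uniformly distributed over $SU(2)$. The phase $\delta$ then has density $(2/\pi)\sin^2\delta$ on $[0,\pi]$ [6,7]. We denote this average by a bar.

The density is invariant under $\delta\to\pi-\delta$, so (3) gives

$$\bar I(\Phi+\pi)=\bar I(\Phi)$$

for every $N$, $t_j$ and $V$. Since (3) comes from a unitary equivalence, this also holds at any temperature.

This contradicts the period $2\pi$ reported in Ref. [7] for $r<1$. The crossing flux $\Phi_c$ in Eq. (11) of that paper exceeds $\pi$ when $\delta<\pi(1-r)/2$. The Fourier series used there does not apply in this range.

The correct average follows from the same finite-size spectrum, Eq. (7) of Ref. [7]. For even $N$ and $0\le\theta,\delta\le\pi$, its minimum over the current quantum numbers is

$$E=E_0+\frac{v_s}{\pi L}\min\big\{r\theta^2+\delta^2,\ r(\pi-\theta)^2+(\pi-\delta)^2\big\}.\tag{14}$$

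Let $y(\theta)$ be $r(\pi/2-\theta)$, truncated to the interval $[-\pi/2,\pi/2]$. The second branch is the lower one for $\delta>\pi/2+y$. This has probability $P=(\pi-2y-\sin2y)/2\pi$, and the mean current is $-(2v_cK_\rho/\pi L)(\theta-\pi P)$. Using the period $\pi$, we find for every even $N$

$$\bar I(\Phi)=\frac{v_cK_\rho}{\pi L}\big[\pi-2\Phi-2y(\Phi)-\sin2y(\Phi)\big],\qquad0<\Phi<\pi.\tag{15}$$

For $r\ge1$ this is diamagnetic near zero flux. For $r<1$ the bracket tends to $\pi(1-r)-\sin\pi r>0$ as $\Phi\to0^+$. The sign criterion of Ref. [7] for the clean ring is thus confirmed.

### D. Strong SO limit with a barrier

For $K_\rho<1$, a barrier in a long ring renormalizes toward a weak bond [13]. The first-order term in (13) averages to zero, so the sign of $\bar I$ is decided at second order in $\lambda$.

We compute this order in the Luttinger model for even $N$ and $0<K_\rho\le1$. The expansion requires $\lambda g\ll\min(v_c,v_s)/L$. As in (14), the marginally irrelevant spin backscattering is omitted.

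The open chain is described by [14]

$$H_0=\frac{\pi}{L}\sum_{m\ge1}m\,(v_c\,a_m^\dagger a_m+v_s\,b_m^\dagger b_m).$$

Apart from zero-mode factors, the electron operator at an end $x=0$ or $x=L$ is proportional to

$$\exp\Big[i\sum_{m\ge1}\frac{\cos(\pi mx/L)}{\sqrt{2m}}\,Y_{m\sigma}\Big],\qquad Y_{m\sigma}=K_\rho^{-1/2}(a_m+a_m^\dagger)+\sigma(b_m+b_m^\dagger).$$

Only odd modes survive in the tunneling operator:

$$c^\dagger_{1\sigma}c_{L\sigma}=(-1)^{N_\sigma-1}g\,:\!e^{-iX_\sigma}\!:\,,\qquad X_\sigma=\sum_{m\ \rm odd}\sqrt{2/m}\;Y_{m\sigma},$$

with $g\propto L^{-(1+1/K_\rho)/2}$. Put $u=v_c/v_s$ and $s=\pi v_s\tau/2L$, where $\tau$ is imaginary time. The identity $\sum_{m\,\rm odd}(2/m)e^{-2ms}=-\ln\tanh s$ gives

$$\big\langle:\!e^{-iX_\sigma(\tau)}\!:\ :\!e^{-iX_{\sigma'}(0)}\!:\big\rangle=(\tanh us)^{1/K_\rho}(\tanh s)^{\sigma\sigma'}.$$

The second-order energy is minus the integral over $\tau>0$ of the connected correlator of the tunneling term. Two hops in opposite directions do not depend on $\Phi$. Two hops in the same direction give

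$$E^{(2)}=-\frac{8L\lambda^2g^2}{\pi v_s}\,(J_+\cos2\delta+J_-)\cos2\Phi,\qquad J_\pm=\int_0^\infty\!ds\,\big[(\tanh us)^{1/K_\rho}(\tanh s)^{\pm1}-1\big].\tag{16}$$

Since $\overline{\cos2\delta}=-1/2$, the leading averaged current is

$$\bar I(\Phi)=-\frac{8L\lambda^2g^2}{\pi v_s}\,G(K_\rho,u)\sin2\Phi,\tag{17}$$

$$G(K,u)=\int_0^\infty ds\,\big[(\tanh us)^{1/K}(2\coth s-\tanh s)-1\big].\tag{18}$$

It scales as $L^{-1/K_\rho}$. A direct pair-tunneling term would scale as $L^{-2/K_\rho}$ and is negligible.

As a check, take free electrons, for which $G(1,1)=1$. A barrier with transmission amplitude $\mathsf t$ gives the energy $(v_F/2\pi L)\arccos^2[\mathsf t\cos(\theta\pm\delta)]$ per spin [15]. Its first order in $\mathsf t$ identifies $\lambda g=v_F\mathsf t/4L$. Its second order gives $\bar I=-(v_F\mathsf t^2/2\pi L)\sin2\Phi$, in agreement with (17).

We now locate the zero of $G$. The function $h(s)=2\coth s-\tanh s$ is at least $1$. Hence $G$ is strictly increasing in both $u$ and $K$, and it is continuous. The substitution $x=\tanh(s/2)$ gives

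$$G(K,\tfrac12)\le G(1,\tfrac12)=-2\int_0^1\frac{x^2\,dx}{1+x^2}=\frac\pi2-2<0 .$$

Next take $u=q:=1/K\ge1$, which is the clean boundary $r=1$. With $\varphi(s)=(\tanh qs)^q$ we have

$$G=\int_0^\infty\varphi\,(h-1)\,ds-\int_0^\infty(1-\varphi)\,ds .$$

Bernoulli's inequality gives $1-\varphi\le q(1-\tanh qs)$, so the second integral is at most $\ln2$. For $s\ge1/2$ and $m\ge1$ we have $qe^{-2mqs}\le e^{-2ms}$, because $\ln q\le q-1$. The series for $-\ln\tanh$ then gives $\varphi(s)\ge\tanh s$. Keeping only the range $x=\tanh s\ge1/2$ in the first integral, we find

$$G(K,1/K)\ge\int_{1/2}^1\frac{2+x}{1+x}\,dx-\ln2=\frac12-\ln\frac32>0 .$$

Thus $G(K,\cdot)$ has a unique zero $u_*(K)$. The ring with a barrier is paramagnetic when

$$v_c/v_s<u_*(K_\rho),\qquad\text{where}\quad\tfrac12<u_*(K_\rho)<1/K_\rho,\tag{19}$$

and diamagnetic when $v_c/v_s>u_*(K_\rho)$.

Near the Mott transition $v_c/v_s\to0$, so the paramagnetism of Ref. [7] survives the barrier there. In the nonempty range $u_*<v_c/v_s<1/K_\rho$, the barrier turns a paramagnetic ring into a diamagnetic one.

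### E. Odd number of electrons

For odd $N$ there is no rule like (12), since the optimal flux already depends on the potential without SO interaction [5]. Two exact statements can still be made.

First, at $\Phi=\delta=\pi/2$ both boundary factors $(-1)^{N_\sigma-1}e^{i(\Phi+\sigma\delta)}$ equal $1$ in the sectors with $N_\uparrow$ even. Up to a spin flip, every sector is of this type. Replacing the entries of $A$ by their moduli cannot reduce its norm. Hence $E(\Phi,\delta)\ge E(\pi/2,\pi/2)$ for all $\Phi$, $\delta$, $t_j$ and $V$.

Second, consider a weak bond. Let $g_o$ and $g_e$ be the constants of Sec. III B for the spin species with odd and even particle number. The two members of the ground doublet lie in different sectors and are degenerate at zero flux. Their first-order shifts are $-2\lambda[g_o\cos(\Phi\pm\delta)-g_e\cos(\Phi\mp\delta)]$. Taking the lower one gives

$$I(0^+,\delta)=2\lambda(g_o+g_e)\sin\delta+O(\lambda^2),\qquad\bar I(0^+)=\frac{16}{3\pi}\lambda(g_o+g_e)+O(\lambda^2).\tag{20}$$

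An odd ring with a sufficiently weak bond is therefore paramagnetic in the strong SO limit, for any $V$. Its averaged current is of first order in $\lambda$, whereas the first order vanishes for an even ring.

## IV. EXTENSION TO OTHER INTERACTIONS AND TO THE CONTINUUM

The theorem also holds for a class of interactions that are not diagonal in the occupation basis. Let $P_n$ project on the charge configuration $n$, and let $\mathcal T=\sum_j(T_j+T_j^\dagger)$. For a sequence of hops $\gamma=(n^0,\dots,n^k)$, put

$$M_\gamma=P_{n^k}\mathcal T P_{n^{k-1}}\cdots\mathcal T P_{n^0}.$$

Add to $H$ any finite sum $-\sum_\gamma\kappa_\gamma M_\gamma$, where the constants $\kappa_\gamma\ge0$ are equal for $\gamma$ and its reverse.

This class includes pair hopping, occupation-dependent hopping and the three-site terms of the strong-coupling expansion. The sequence $(1,1)\to(0,2)\to(1,1)$ gives antiferromagnetic superexchange. In the original spin frame it includes the Dzyaloshinskii-Moriya and anisotropy terms generated by SO hopping [16].

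In the proof, treat each $\gamma$ as a further kind of step, with weight $\kappa_\gamma$, drawn as its $k$ successive rungs. Count visits to $D$ only between steps. The sum over orientations is unchanged, so (4)–(6) hold. The closing construction and the excursions $\omega_1,\omega_2$ use only the original hops. Hence (7)–(11) and the whole theorem remain valid. For $N\le L$, sending the on-site repulsion to infinity gives the $t$-$J$ ring, for which (a) and the monotonicity in (c) survive as non-strict inequalities.

The same non-strict inequalities hold on a continuous ring of length $\ell$, with

$$H=\sum_{i=1}^N\frac{1}{2m_e}\Big(-i\partial_i-\frac{\Phi}{\ell}-\mathbf a(x_i)\cdot\boldsymbol\sigma_i\Big)^2+\mathcal V(x_1,\dots,x_N).$$

Here $\mathbf a$ is continuous, and $\mathcal V$ is continuous and symmetric. A gauge transformation moves $\Phi$ and $\mathbf a$ into the boundary condition. The finite-difference approximation with spacing $\epsilon$ is then of the form (1)–(2), with $t_j=1/(2m_e\epsilon^2)$.

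Its lowest eigenvalue converges to that of $H$ by the standard variational argument. Sampling a smooth trial function gives the upper bound. Multilinear interpolation of the lattice ground state gives the lower bound: it preserves antisymmetry and the boundary condition, does not increase the kinetic energy, and changes the norm and the potential energy by amounts that vanish with $\epsilon$. The inequalities therefore pass to the limit.

## V. SUMMARY

For an even number of electrons on a ring, the optimal flux is fixed by $N$ modulo $4$ and the sign of $\mathrm{tr}\,\mathcal S$. This holds at every size, for all hopping amplitudes, potentials and density interactions. At that flux the ground state is unique, the stiffness is positive, and the spin current has a definite sign. The resulting diamagnetic range (12) is the largest one valid for all disorder.

In the strong SO limit the averaged current is always periodic with half a flux quantum. Its sign is not universal. For a Luttinger liquid with even $N$ it is paramagnetic when $v_c/v_s<1/K_\rho$ in a clean ring, and under the stricter condition (19) when the ring contains a tunnel barrier. We have not determined the averaged sign for extended disorder, nor treated rings with several channels.
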